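\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Wh}{Wh}

\begin{document}

\title[Simple homotopy types and almost nonnegative curvature]{On the Simple Homotopy Types of Manifolds with Almost Nonnegative Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a homotopy type whose fundamental group is finite, of order divisible only by large primes, contains only finitely many simple homotopy types of closed manifolds with nonnegative or almost nonnegative sectional curvature. No volume bound or upper curvature bound is assumed. The main step is to prove that the Reidemeister torsion at a character of large order is a product of boundedly many cyclotomic factors. We deduce finiteness theorems for nonnegatively curved manifolds in an $h$-cobordism class and for souls of codimension one.
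\end{abstract}

\maketitle

A basic question in Riemannian geometry is how many manifolds can satisfy a given curvature condition. The closed $n$-manifolds with $\sec\geq-1$, $\diam\leq D$ and volume at least $v>0$ form finitely many homeomorphism types, by work of Grove, Petersen and Wu \cite{GPW} and of Perelman. Without the volume bound the manifolds may collapse, and much less is known. Gromov \cite{Gr} bounded their Betti numbers, and Weiss \cite{We} showed that they are dominated by complexes with a bounded number of cells. A closed manifold is \emph{almost nonnegatively curved} if it has metrics with $\sec\cdot\diam^2\geq-\epsilon$ for every $\epsilon>0$. Kapovitch, Petrunin and Tuschmann \cite{KPT2} proved that a finite cover of such a manifold is a nilpotent space.

The last three results restrict only the homotopy type. Within one homotopy type there can be infinitely many nonnegatively curved manifolds \cite{GZ,KPT1}. Answering a question of Yau, Ottenburger \cite{Ot} recently found infinitely many homotopy equivalent, non-homeomorphic 5-manifolds of positive curvature with fundamental group $\Z_r$, for each $r>1$ prime to 6. Each of his families lies in a single simple homotopy type. This leaves the question of whether finiteness holds for simple homotopy types. The question has content whenever the Whitehead group is infinite. For example, a lens space of dimension at least 5 with fundamental group $\Z_p$, $p\geq5$ prime, is $h$-cobordant to manifolds of infinitely many simple homotopy types \cite{Mi}.

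We prove finiteness when the fundamental group has no elements of certain small orders.

\begin{main}\label{A}
For each $n$ there is an $N$ with the following property. Let $\Gamma$ be a finite group in which every element has order $1,2,3,4,6$ or at least $N$. Then in any homotopy type with fundamental group $\Gamma$, the almost nonnegatively curved closed $n$-manifolds form finitely many simple homotopy types. Their number is bounded in terms of $n$ and $|\Gamma|$.
\end{main}

The hypothesis holds if $|\Gamma|$ has no prime factor less than $N$. It also holds for the dihedral and binary dihedral groups of orders $2p$ and $4p$, with $p\geq N$ prime. By Ottenburger's examples one cannot replace simple homotopy types by homeomorphism types, even in positive curvature.

Theorem \ref{A} follows from an analogue of Gromov's theorem for the Reidemeister torsion $\tau$. By a \emph{character} we mean a homomorphism to $U(1)$ with finite image.

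\begin{main}\label{B}
For each $n$ and $D>0$ there is an $N$ with the following property. Let $M$ be a closed connected $n$-manifold with $\sec\geq-1$, $\diam\leq D$ and $b_1(M)=0$, and let $\chi$ be a character of $\pi_1(M)$ of order $m\geq N$. Then $H_*(M;\chi)=0$ and, up to a root of unity,
\[\tau(M;\chi)=\prod_{j=1}^k(1-\omega_j)^{\pm1},\]
where $0\leq k\leq N$ and each $\omega_j\neq1$ is a root of unity of order at most $Nm$.
\end{main}

In particular the torsion lies in a finite set depending only on $n,D$ and $m$.

\begin{cor*}
Let $n\geq5$ be odd.

(a) Let $M^n$ be closed and orientable, with fundamental group as in Theorem \ref{A}. Up to diffeomorphism, only finitely many manifolds $h$-cobordant to $M$ are almost nonnegatively curved. The complete metrics with $\sec\geq0$ on $M\times\R$ have only finitely many diffeomorphism types of souls.

(b) Every spherical space form $S^n/\Gamma$ with $|\Gamma|$ sufficiently large is $h$-cobordant to infinitely many pairwise non-homeomorphic manifolds which are not almost nonnegatively curved.
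\end{cor*}

The soul in (a) is not a topological invariant for general reasons, as Milnor's $h$-cobordant manifolds $L(7,1)\times S^4$ and $L(7,2)\times S^4$ illustrate, see \cite{BKS}. If $L$ is a lens space with fundamental group of large prime order, (a) excludes all but finitely many manifolds $M'$ in its $h$-cobordism class. Yet each $M'$ is covered by the standard sphere, has positive scalar curvature by the surgery theorem \cite{GL}, and satisfies $M'\times S^1\cong L\times S^1$.

We prove Theorem \ref{B} by studying a convergent sequence of manifolds. Covering the limit by small convex sets cuts the manifolds into boundedly many pieces, each homeomorphic to a much smaller metric ball. We rescale these balls and repeat, and Gromov's critical point argument shows that the process stops. Iterated rescaling of this kind was used by Yamaguchi \cite{Ya2}, and covers by convex sets were studied in \cite{MY}. As long as $\chi$ has large order on the pieces, their torsions multiply. Once it does not, the ball being cut fibers over a torus, in a local version of \cite{Ya1}. Following an idea of \cite{KPT2}, we use gradient flows of almost concave functions to show that the eigenvalues of the monodromy are roots of unity. These produce the factors $1-\omega_j$.

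The method gives no information at characters of small order. We do not know whether Theorem \ref{A} holds for all finite groups, for instance for $\Z_5$.

\section{Preliminaries}

For torsion we refer to \cite{Mi}. Let $\chi$ be a character of the fundamental group of a compact polyhedron $X$. We use the same letter for the associated local system and its restrictions. The \emph{order of $\chi$ on} a connected subset $A$ is $|\chi(\pi_1(A))|$. If $H_*(X;\chi)=0$ we call $X$ \emph{acyclic}, and then $\tau(X)=\tau(X;\chi)\in\C^*$ is defined up to a root of unity. It is a homeomorphism invariant by \cite{Ch}.

If $X$ is a union of subcomplexes $K_j$ and every nonempty intersection $K_J=\bigcap_{j\in J}K_j$ is acyclic, then $X$ is acyclic and
\begin{equation}\label{sum}
\tau(X)=\prod_J\tau(K_J)^{(-1)^{|J|-1}}.
\end{equation}
If $X$ is a smooth bundle over $S^1$ with fiber $F$, and $A_k$ is the monodromy on $H_k(F;\chi)$, then $X$ is acyclic exactly when all $1-A_k$ are invertible. In that case, see \cite{Fr},
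\begin{equation}\label{torus}
\tau(X)=\prod_k\det(1-A_k)^{(-1)^{k+1}}.
\end{equation}

Let $\Gamma$ be finite. For a character $\chi$ of a cyclic subgroup $C\subset\Gamma$ define
\[\ell_{C,\chi}:\Wh(\Gamma)\to\R,\qquad \ell_{C,\chi}(u)=\log|\det\chi(\mathrm{res}_C\,u)|.\]
Let $\phi:M'\to M$ be a homotopy equivalence with $\pi_1(M)=\Gamma$. If the covers $M_C$ and $M'_C$ corresponding to $C$ are acyclic, its Whitehead torsion satisfies
\begin{equation}\label{ratio}
\pm\ell_{C,\chi}(\tau(\phi))=\log|\tau(M_C;\chi)|-\log|\tau(M'_C;\chi)|.
\end{equation}

\begin{lem}\label{wh}
The common kernel of the homomorphisms $\ell_{C,\chi}$ is finite.
\end{lem}

\begin{proof}
Let $u\in K_1(\Z\Gamma)$ represent an element of the kernel. By Artin's induction theorem $|\det\rho(u)|=1$ for every irreducible complex representation $\rho$. These determinants are algebraic integers in a fixed cyclotomic field, and its Galois group permutes them. Hence they are roots of unity in that field. They determine $u$ modulo $SK_1(\Z\Gamma)$, which is finite by a theorem of Bass, see \cite[\S6]{Mi}.
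\end{proof}

A point $q\neq x$ of a complete Riemannian manifold is \emph{critical} for $x$ if no vector at $q$ makes an acute angle with all minimal geodesics from $q$ to $x$. Suppose $\sec\geq-1$, $q$ is critical for $x$, and $q'\neq x$. As in \cite{Gr}, two applications of Toponogov's theorem show that the angle $\vartheta$ between minimal geodesics from $x$ to $q$ and $q'$ satisfies
\begin{equation}\label{angle}
\cos\vartheta\leq\frac{\tanh d(x,q)}{\tanh d(x,q')}.
\end{equation}

Now let closed pointed $n$-manifolds $M_i$ with $\sec\geq-1$ converge to an Alexandrov space $Y$, see \cite{BBI}. Let $u$ be a locally concave Lipschitz function on an open subset of $Y$. A \emph{lift} of $u$ is a sequence of smooth functions $u_i$, on corresponding open subsets of $M_i$, which converges locally uniformly to $u$ and has the following property. Whenever unit speed minimal geodesics $\gamma_i$ converge, along a subsequence, to a nonconstant geodesic $\gamma$ starting in the domain of $u$,
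\begin{equation}\label{lift}
\liminf du_i(\gamma_i'(0))\geq(u\circ\gamma)'(0).
\end{equation}
By Taylor's formula, \eqref{lift} holds if $\Hess u_i$ is locally bounded above independently of $i$. By Greene and Wu \cite{GW}, a Lipschitz function with $\Hess\leq\lambda$ in the support sense can be smoothed near a compact set, with arbitrarily small increase of $\lambda$ and of the Lipschitz constant. Together with Hessian comparison, this produces lifts of functions built from distance functions as in the next theorem.

\begin{thm}\label{per}\cite[3.6]{Pe}, \cite[\S4]{Ka}
If $Y$ is not a point, then near each $y\in Y$ there is a strictly concave function $h$ with a strict maximum at $y$. It is a minimum of finitely many finite averages of functions $\varphi(d(q,\cdot))$, where $q\neq y$ and $\varphi$ is smooth and increasing.
\end{thm}

After subtracting a constant, $\{h\geq0\}$ is an arbitrarily small compact neighborhood of $y$ with $h(y)>0$. It is \emph{convex}, in the sense that it contains every minimal geodesic between two of its points.

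\section{Decompositions of collapsing manifolds}

From here through the proof of Theorem \ref{B}, $M_i$ is a sequence of closed connected $n$-manifolds with $\sec\geq-1$ and $\diam=D$. We pass to subsequences freely, and all assertions are for large $i$.

Call two compact subsets of a manifold \emph{equivalent} if there is a homeomorphism between them which is homotopic in the manifold to the inclusion. A character of the manifold has the same order, homology and torsion on equivalent sets.

\begin{lem}\label{star}
Let $K$ be a compact subset of a closed Riemannian manifold, defined in a neighborhood by finitely many smooth inequalities $u_j\geq0$, and containing $\bar B(x,r)$ in its interior. Suppose that no point of $K\setminus B(x,r)$ is critical for $x$. Suppose also that $du_j(v)>0$ whenever $v$ is the initial vector of a minimal geodesic to $x$ from a point of $K\cap\{u_j=0\}$. Then $K$ is equivalent to $\bar B(x,r)$.
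\end{lem}

\begin{proof}
At $z\in\partial K$, let $P$ be the set of gradients of those $u_j$ which vanish at $z$, and $Q$ the set of directions of minimal geodesics to $x$. Every element of $P$ has positive inner product with every element of $Q$, so $0$ is not in the convex hull of $P\cup Q$. Thus some vector has positive inner product with all of $P\cup Q$. A partition of unity gives a vector field near $K\setminus B(x,r)$ which points strictly into $K$ along $\partial K$ and decreases $d(x,\cdot)$ at a definite rate. Its flow identifies $K\setminus B(x,r)$ with $\partial B(x,r)\times[0,1]$ and continues this collar slightly into the ball. Shrinking the collar gives the homeomorphism.
\end{proof}

A \emph{cell of depth} $k\geq1$ is a sequence of balls $\bar B(x_i,2\rho_i)\subset M_i$, with $0<\rho_i\to0$, such that:
\begin{enumerate}
\item for each fixed $R$, no critical point for $x_i$ is at a distance in $(\rho_i,R\rho_i]$ from $x_i$;
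\item if $d(x_i,z_i)=O(\rho_i)$, there are critical points $q_i^1,\dots,q_i^k$ for $z_i$ with $d(z_i,q_i^{j+1})/d(z_i,q_i^j)\to0$ for $j<k$ and $d(z_i,q_i^k)\geq\rho_i/2$.
\end{enumerate}
By \eqref{angle} the directions from $x_i$ to these $k$ points make angles greater than $\pi/3$ with each other. So the depth of a cell is bounded in terms of $n$.

The \emph{limit} of a cell is the limit $(Y,x)$ of $(\rho_i^{-1}M_i,x_i)$. It is noncompact and nonnegatively curved. When working with $Y$ we use the rescaled metrics on $M_i$. We call the limit of the unscaled $M_i$ the limit of depth $0$.

\begin{lem}\label{exh}
On the limit $(Y,x)$ of a cell there is a concave $1$-Lipschitz function $f$ with $f(x)=0$ and compact superlevel sets $W_c=\{f\geq-c\}$. It has a lift with $\Hess f_i\leq o(1)$ on bounded sets. For $1\leq c\leq5$ the corresponding sets $W_c^i=\{f_i\geq-c\}$ are equivalent to the balls of the cell, and the inclusions among them are homotopy equivalences.
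\end{lem}

\begin{proof}
Let $Q_R$ be a finite $1$-net in the sphere of radius $R$ about $x$, and let $f$ be a subsequential limit of $d(Q_R,\cdot)-R$ as $R\to\infty$. Then $f$ is concave, and $f(\gamma(s))\leq1-s$ for every ray $\gamma$ from $x$. For $c>0$ the closed convex set $W_c$ contains $x$ but no such ray, so it is compact. To obtain $f_i$, approximate $Q_R$ in $M_i$, let $R\to\infty$ sufficiently slowly, and smooth.

Away from $\{f\geq0\}$, the function $f$ has positive derivative along every minimal geodesic to $x$. By \eqref{lift}, $f_i$ has no critical points in $\{-5\leq f_i\leq-1\}$, so its gradient flow identifies the sets $W_c^i$. By \eqref{lift} and (1), Lemma \ref{star} applies to $W_5^i$ and $\bar B(x_i,2)$.
\end{proof}

Let $Y$ be a limit of any depth. A \emph{domain} is a compact set $W\subset Y$ defined in a neighborhood by finitely many inequalities $u_l\geq0$, where the $u_l$ are locally concave functions with chosen lifts, and the points at which all $u_l>0$ are dense in $W$. The lifted inequalities define compact sets $W^i\subset M_i$ near $W$. Examples are the sets $W_c$, and $Y$ itself in depth $0$.

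Cover $W$ by finitely many sets $\{h_j>0\}$ from Theorem \ref{per}, so small that the $u_l$ are concave on each $\{h_j\geq0\}$. The nonempty sets
\[K_J=W\cap\bigcap_{j\in J}\{h_j\geq0\},\qquad J\neq\emptyset,\]
are convex, and we call them the \emph{pieces} of $W$. After subtracting a small generic constant from the $h_j$, each piece has a point at which all its defining functions are positive. The lifted inequalities define sets $K_J^i$, which cover $W^i$ and have the same nerve as the cover of $W$. We add generic constants tending to zero to the lifted functions, so that their zero sets are in general position. Then $W^i$ has a triangulation in which all $K_J^i$ are subcomplexes.

\begin{thm}\label{dec}
Let $K$ be a piece of a domain in a limit of depth $k$. Then along a subsequence the sets $K^i$ are either discs, or are equivalent to the balls of a cell of depth $k+1$ whose radii tend to zero in the rescaled metrics. The centers of these balls converge to a point of $K$.
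\end{thm}

\begin{proof}
Let $g$ be the minimum of the functions defining $K$, and let $h$ be one of the strictly concave ones. For small $\eta>0$ the function $g+\eta h$ has a unique maximum point $y$ on $K$, and $g(y)>0$. Choose $\delta>0$ with $g>0$ on $\bar B(y,3\delta)$. Consider any sequence $y_i\to y$. Then $B(y_i,2\delta)\subset K^i$.

Let $z_i\in K^i$ converge to $z\neq y$, and let $u$ be a defining function with $u(z)=g(z)$. The concave function $u+\eta h$ is larger at $y$ than at $z$. By \eqref{lift}, the gradient of $u_i+\eta h_i$ makes an acute angle with every minimal geodesic from $z_i$ to $y_i$. Hence $z_i$ is not critical for $y_i$. Similarly, if a lifted defining function $u_i$ vanishes at $z_i$, then $u(z)=0<u(y)$, and $du_i$ is positive on these geodesics.

For $z\in M_i$ let $r_i(z)$ be the largest distance at most $\delta$ from $z$ to a critical point for $z$, or $0$ if there is none. We have shown that $r_i(y_i)\to0$ for every sequence $y_i\to y$. By Lemma \ref{star}, $K^i$ is a disc if $r_i(y_i)=0$, and otherwise it is equivalent to $\bar B(y_i,2r_i(y_i))$.

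It remains to choose $y_i$ well. Start with any $y_i\to y$ with $r_i(y_i)>0$, and fix $\Lambda_i=r_i(y_i)^{-1/2}$. If some $z\in B(y_i,\Lambda_ir_i(y_i))$ has $r_i(z)<r_i(y_i)/2$, replace $y_i$ by $z$ and repeat. This stops, because the positive values of $r_i$ are at least the injectivity radius of $M_i$. The total displacement is at most $2/\Lambda_i$, so we still have $y_i\to y$. Suppose that the final value $r_i(y_i)$ is positive. Then (1) holds by the definition of $r_i$. If $d(y_i,z_i)=O(r_i(y_i))$, then $r_i(z_i)\geq r_i(y_i)/2$ and $r_i(z_i)\to0$. A critical point at distance $r_i(z_i)$, together with the $k$ critical points supplied by the previous cell, gives (2).
\end{proof}

Let $\beta(X)$ be the supremum of $\dim H_*(X;\mathcal L)$ over all complex local systems $\mathcal L$ of rank one. We recover Gromov's estimate in the following form.

\begin{lem}\label{betti}
For every domain $W$, the numbers $\beta(W^i)$ are bounded along a subsequence.
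\end{lem}

\begin{proof}
By Mayer--Vietoris, $\beta(W^i)\leq\sum_J\beta(K_J^i)$. Now use Theorem \ref{dec}, Lemma \ref{exh} and downward induction on the depth. At the greatest depth all pieces are discs.
\end{proof}

Let $\chi_i$ be a character of $\pi_1(M_i)$, of order $m_i$.

\begin{lem}\label{dich}
Let $W$ be a domain. Along a subsequence, either the order of $\chi_i$ on $K^i$ tends to infinity for every piece $K$ of $W$, or it is bounded for every piece.
\end{lem}

\begin{proof}
Suppose the order tends to infinity on $K^i$ and is at most $e$ on $K'^i$. By Theorem \ref{dec}, $\chi_i(\pi_1(K^i))$ is generated by the values on loops of length $o(1)$ at one point. Roots of unity of bounded order generate a bounded group, so on one of these loops $\chi_i$ has a value $\zeta_i$ whose order tends to infinity.

The set $K'^i$ contains a ball $B(z_i,\delta)$ of fixed radius. Lift $z_i$ to a point $\tilde z_i$ in the cover of $M_i$ corresponding to $\ker\chi_i$. For each fixed $S$, the points $\zeta_i^j\tilde z_i$, $0\leq j\leq S$, are distinct and lie in a ball whose radius is independent of $S$ and $i$. If $S$ is large, the Bishop--Gromov inequality shows that $e+1$ of them have pairwise distances less than $\delta$. Thus $\chi_i$ takes more than $e$ values on loops in $B(z_i,\delta)$, a contradiction.
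\end{proof}

\section{Bundles over tori}

We call a sequence of subsets of $M_i$ \emph{cyclotomic} if, for some fixed $N$ and along a subsequence, they are acyclic for $\chi_i$ and their torsions have the form in Theorem \ref{B} with $m=m_i$. This section treats the second case of Lemma \ref{dich}.

\begin{thm}\label{base}
Suppose that the order of $\chi_i$ tends to infinity on a cell, but is bounded on the pieces of the domain $W_5$ in its limit. Then the cell is cyclotomic.
\end{thm}

\subsection{The fibration}
Let $\mathcal K$ be the common nerve of the covers of $W_5$ and $W_5^i$, and write $H_1(\mathcal K)/\text{torsion}=\Z^b$. Since the pieces are connected, $\pi_1(W_5)$ and $\pi_1(W_5^i)$ map onto $\pi_1(\mathcal K)$, and hence onto $\Z^b$. A fixed power of $\chi_i$ is trivial on every piece, and so factors through $\pi_1(\mathcal K)$. A further fixed power $\chi_i^e$ factors through $\Z^b$. Taking $e$-th roots, we can write
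\begin{equation}\label{split}
\chi_i=\chi_i'\,\theta_i\quad\text{on }\pi_1(W_5^i),
\end{equation}
where $(\chi_i')^e=1$ and $\theta_i$ is a character of $\Z^b$ with $\theta_i^{em_i}=1$. The order of $\theta_i$ tends to infinity. Therefore $b\geq1$, and we may assume that the order of $\theta_i(t)$ tends to infinity for a fixed basis element $t$ of $\Z^b$.

The convex set $W_5$ is a compact Alexandrov space of nonnegative curvature. By the splitting theorem \cite[\S10.5]{BBI} and the argument of Cheeger and Gromoll \cite{CG}, its universal cover is a product $\R^a\times Y_0$ with $Y_0$ compact. Moreover $\pi_1(W_5)$ acts on $\R^a$ as a crystallographic group, with finite kernel. The homomorphism $\pi_1(W_5)\to\Z^b$ factors through this group, and its restriction to the translation lattice extends to an equivariant linear surjection $\R^a\to\R^b$. On the $\Z^b$-cover $\hat W$ of $W_5$ we obtain a proper equivariant map
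\[\alpha:\hat W\to\R^b.\]
We normalize it to vanish at a point $\hat x$ over $x$, and use the same letter for the induced map $W_5\to T^b=\R^b/\Z^b$.

For a suitable Euclidean metric on $\R^b$, the map $\alpha$ is locally the projection of a metric product onto a factor. Call the lines in this factor \emph{horizontal}, and let $\alpha^1,\dots,\alpha^b$ be orthonormal coordinates of $\alpha$. The function $f$ is constant on horizontal lines, since it is concave and bounded on them.

\begin{lem}\label{fib}
There are smooth maps $\alpha_i:W_4^i\to T^b$, inducing the above homomorphisms to $\Z^b$, such that locally $\pm\alpha_i^l$ is a lift of $\pm\alpha^l$ and $|d\alpha_i^l|\leq1+o(1)$. The restriction of $\alpha_i$ to $W_1^i$ is a fiber bundle, and its fiber $F_i$ over $0$ has $\beta(F_i)$ bounded along a subsequence.
\end{lem}

\begin{proof}
Near a point of $W_4$, each of $\alpha^l$ and $-\alpha^l$ is, up to a constant, the distance from a nearby level set. So they have local lifts $u_i$ and $u_i'$ which are $(1+o(1))$-Lipschitz and have Hessians bounded above. The sum $u_i+u_i'$ tends to zero and has Hessian bounded above, so by Taylor's formula its gradient tends to zero. It follows that any two such lifts of $\alpha^l$ differ by $o(1)$ in $C^1$. We patch them using partitions of unity with uniformly bounded gradients. The resulting map $\alpha_i$ has the stated local properties. As it is uniformly close to $\alpha$, its branches on the pieces differ by the same integral cocycle on $\mathcal K$. This identifies the induced homomorphism.

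Applying \eqref{lift} with both signs gives $d\alpha_i(\gamma_i'(0))\to(\alpha\circ\gamma)'(0)$. Suppose that $\alpha_i$, or its restriction to $\partial W_1^i$, fails to be a submersion at $z_i\in W_1^i$. Then at $z_i$ there is a relation
\[\langle v_i,d\alpha_i\rangle=c_i\,df_i,\qquad v_i\in\R^b,\quad c_i\geq0,\quad|v_i|+c_i=1,\]
with $c_i=0$ unless $z_i\in\partial W_1^i$. Evaluate it on geodesics from $z_i$ converging to the $2b$ horizontal coordinate segments. Since $f$ is constant on these, \eqref{lift} gives $v_i\to0$. So $c_i\to1$ and $z_i\in\partial W_1^i$. On a minimal geodesic from $z_i$ to $x_i$ the left side then tends to zero, while the right side has a positive lower bound. This contradiction and Ehresmann's theorem give the fiber bundle.

For small $\epsilon$ the inequalities $f\geq-1$ and $|\alpha^l|\leq\epsilon$ define a domain in $Y$. Indeed, the corresponding set in $\hat W$ is convex and all the inequalities are strict at $\hat x$. The lift of this domain is the product of $F_i$ with a cube, so Lemma \ref{betti} applies.
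\end{proof}

\subsection{The monodromy}
Let $E_i$ be the $\Z^b$-cover of $W_4^i$, so that $\alpha_i$ lifts to a proper map $E_i\to\R^b$. The inclusion of $F_i$ over $0\in\R^b$ is a homotopy equivalence $F_i\to E_i$. The deck transformation $t$ acts on $H_*(E_i;\chi_i')$.

\begin{lem}\label{eig}
Along a subsequence, the eigenvalues of $t$ on $H_*(E_i;\chi_i')$ are roots of unity of bounded order.
\end{lem}

\begin{proof}
Put $r=|t|+1$ and consider the concave function
\[G=\min\{(r+1)(f+2),\ 1\pm\alpha^1,\dots,1\pm\alpha^b\}\]
on $\hat W$. We have $G(\hat x)=1$, and $\{G\geq-r\}$ is compact. Let $\Delta$ be its diameter. We first approximate $G$ by almost concave functions on
\[\Omega_i=\{f_i\geq-3,\ |\alpha_i^l|\leq r+2\text{ for all }l\}\subset E_i.\]

Fix $T>2(r+2)$, and let $u_i$ be the intrinsic distance in $E_i$ from $\{\alpha_i^l=-T\}$, minus $T$. The bound on $|d\alpha_i^l|$ gives $u_i\geq\alpha_i^l-o(1)$ on $\Omega_i$. Approximating horizontal segments by broken geodesics gives $u_i\leq\alpha_i^l+o(1)$. Now take shortest curves from points of $\Omega_i$ to this level set. Their projections subconverge to a curve in $W_4$ along which $\alpha^l$ decreases by the full length of the curve. Such a curve is horizontal, so it lies in $\{f\geq-3\}$. Hence the shortest curves avoid $\partial E_i$ and are geodesics, of length at least $T/2-o(1)$. The second variation formula and $\sec\geq-o(1)$ give $\Hess u_i\leq3/T$ in the support sense.

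We treat each $-\alpha^l$ in the same way, substitute these functions and $f_i$ in the definition of $G$, and smooth. This gives functions $G_i$ on $\Omega_i$ which converge to $G$ and have $\Hess G_i\leq4/T$. The set $\{G_i\geq-r\}$ lies in the interior of $\Omega_i$. The compact set $Z_i=\{G_i\geq0\}$ contains $F_i$, and $tZ_i\subset\{G_i\geq-r\}$.

On $\{-r\leq G\leq0\}$, concavity shows that $G$ has derivative at least $1/\Delta$ in the direction of $\hat x$. By \eqref{lift}, $|\nabla G_i|\geq1/(2\Delta)$ on $\{-r\leq G_i\leq0\}$. Let $\Phi_i$ be the gradient flow of $G_i$ at time $s=4r\Delta^2$, which does not depend on $T$. Then
\[\Theta_i=\Phi_i\circ t:Z_i\to Z_i,\qquad|d\Theta_i|\leq\exp(4s/T),\]
and $\Theta_i$ is homotopic to $t$ as a map into $E_i$.

Every class in $H_*(E_i;\chi_i')$ is represented by a smooth cycle $z$ in $F_i$. The class $t^k[z]$ is represented by $\Theta_i^kz$, which lies in $Z_i$ and has mass at most $\exp(4nsk/T)$ times that of $z$. Pairing with closed forms with values in the dual unitary flat bundle, we see that the eigenvalues of $t$ have modulus at most $\exp(4ns/T)$. Since $T$ was arbitrary, the moduli are at most $1+o(1)$. The same holds for every Galois conjugate of $\chi_i'$.

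Let $\mathcal O$ be the ring generated by the $e$-th roots of unity. Modulo torsion, the homology of $E_i$ with coefficients in $\mathcal O$ twisted by $\chi_i'$ is a lattice on which $t$ acts invertibly. Its complexification is the sum of the homology groups for the Galois conjugates of $\chi_i'$. By Lemma \ref{fib} its rank is bounded. So the characteristic polynomial of $t$ lies in a finite subset of $\Z[X]$, and is constant along a subsequence. Its roots are nonzero and have modulus at most 1. By Kronecker's theorem they are roots of unity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{base}]
Let $P_i\subset W_1^i$ be the preimage of the circle in $T^b$ determined by $t$. It is a bundle over $S^1$ with fiber $F_i$. By \eqref{split}, the eigenvalues of its monodromy on $H_*(F_i;\chi_i)$ have the form $\omega=\theta_i(t)^{\pm1}\lambda$, where $\lambda$ is a root of unity of bounded order by Lemma \ref{eig}. Thus $\omega\neq1$, and its order is $O(m_i)$. The number of eigenvalues is bounded by Lemma \ref{fib}. By \eqref{torus} the sequence $P_i$ is cyclotomic.

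If $b=1$ then $W_1^i=P_i$. If $b>1$ then $W_1^i$ is a bundle over $T^{b-1}$ with acyclic fiber $P_i$. Apply \eqref{sum} to the preimages of the simplices of a triangulation of $T^{b-1}$. Since the torus has Euler characteristic zero, $W_1^i$ is acyclic with torsion 1. In both cases Lemma \ref{exh} finishes the proof.
\end{proof}

\section{Torsion and finiteness}

\subsection*{Proof of Theorem \ref{B}}
Suppose that for each $i$ the pair $(M_i,\chi_i)$ is a counterexample with $N=i$. Scaling up preserves $\sec\geq-1$, so we may assume $\diam M_i=D$.

We claim that every cell on which the order of $\chi_i$ tends to infinity is cyclotomic. We use downward induction on the depth; the claim is vacuous for large depth. Apply Lemma \ref{dich} to the domain $W_5$ in the limit of the cell. If the orders on the pieces are bounded, the claim is Theorem \ref{base}. Otherwise they all tend to infinity, so no piece is a disc. By Theorem \ref{dec} and the inductive hypothesis, each piece is cyclotomic. Passing to a subsequence for each piece in turn, we obtain the claim from \eqref{sum} and Lemma \ref{exh}.

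Now cover the limit of depth $0$ by pieces, with nerve $\mathcal K$. The group $H_1(\mathcal K)$ is a quotient of $H_1(M_i)$, so it is finite. If the orders on the pieces were bounded, a fixed power of $\chi_i$ would factor through $H_1(\mathcal K)$, and $m_i$ would be bounded. So by Lemma \ref{dich} the orders all tend to infinity. By Theorem \ref{dec}, the claim and \eqref{sum}, the sequence $M_i$ is cyclotomic. This contradicts its choice.\qed

\subsection*{Proof of Theorem \ref{A}}
Take $N$ from Theorem \ref{B} with $D=1$. Let $\phi:M'\to M$ be a homotopy equivalence of almost nonnegatively curved closed $n$-manifolds with fundamental group $\Gamma$. Let $\chi$ be a character of a cyclic subgroup $C$. Its order $m$ is the order of an element of $\Gamma$.

If $m\in\{1,2,3,4,6\}$, every unit of $\Z[e^{2\pi\sqrt{-1}/m}]$ is a root of unity, so $\ell_{C,\chi}=0$. Otherwise $m\geq N$. The finite covers $M_C$ and $M'_C$ are almost nonnegatively curved, so they have metrics with $\sec\geq-1$ and $\diam\leq1$. By Theorem \ref{B} and \eqref{ratio}, $\ell_{C,\chi}(\tau(\phi))$ lies in a finite set depending only on $n$ and $m$. Lemma \ref{wh} now shows that
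\begin{equation}\label{fin}
\tau(\phi)\text{ lies in a finite subset of }\Wh(\Gamma)\text{ depending only on }n\text{ and }\Gamma.
\end{equation}
Fix $M$. Two manifolds whose homotopy equivalences to $M$ have the same torsion are simple homotopy equivalent, and the theorem follows.\qed

\subsection*{Proof of the Corollary}
Let $M$ be orientable of odd dimension $n\geq5$. Each $u\in\Wh(\Gamma)$ is the torsion of an $h$-cobordism from $M$ to a manifold $M_u$, unique up to diffeomorphism. By the duality formula \cite[\S10]{Mi}, the induced homotopy equivalence $\phi_u:M_u\to M$ has torsion $-(u+\bar u)$. Hence
\begin{equation}\label{double}
\ell_{C,\chi}(\tau(\phi_u))=-2\ell_{C,\chi}(u).
\end{equation}

For (a) we may assume that $M$ is almost nonnegatively curved. By \eqref{fin}, \eqref{double} and Lemma \ref{wh}, the same is true of $M_u$ for only finitely many $u$. A complete metric with $\sec\geq0$ on $M\times\R$ has two ends, so it splits as a product $S\times\R$. Its soul $S$ is nonnegatively curved and $h$-cobordant to $M$.

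For (b) let $M=S^n/\Gamma$. By Jordan's theorem $\Gamma$ has an abelian normal subgroup $C$ of index at most $J(n)$. It is cyclic, since it acts freely. If $|\Gamma|$ is large, then $m=|C|\geq N$, and $C$ has more than $2J(n)$ faithful characters. Let $\chi$ be one of them. Its conjugates $\chi^g$, $g\in\Gamma/C$, represent only some of the infinite places of the $m$-th cyclotomic field. The units of $\Z C$ have finite index in those of the maximal order of $\mathbb{Q}C$. Dirichlet's unit theorem therefore gives a unit $v\in\Z C$ with $\prod_g|\chi^g(v)|\neq1$.

The class $u\in\Wh(\Gamma)$ of $v$ then has $\ell_{C,\chi}(u)\neq0$. The lens space $M_C$ is acyclic. By \eqref{ratio} and \eqref{double}, the numbers $|\tau((M_{ku})_C;\chi)|$, $k\in\Z$, are distinct. By Theorem \ref{B}, $M_{ku}$ is almost nonnegatively curved for only finitely many $k$. A manifold with finite fundamental group has only finitely many covers and characters, so the $M_{ku}$ represent infinitely many homeomorphism types.\qed

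\begin{rem}
(a) For $\Gamma=\Z_p$ with $p$ prime, a nontrivial character embeds $\Wh(\Gamma)$ in $\C^*$ modulo roots of unity. Counting the products in Theorem \ref{B} then bounds the number of simple homotopy types in Theorem \ref{A} by $p^{C(n)}$. For odd $n\geq3$ a power of $p$ is needed, since some homotopy type contains at least $c(n)p^{(n-1)/2}$ simple homotopy types of linear lens spaces.

(b) If $\Gamma$ is abelian, its irreducible representations are characters, and no covers are needed in the proof of Theorem \ref{A}. The conclusion then holds for all closed $n$-manifolds with $\sec\geq-1$ and $\diam\leq D$, with $N$ and the bound depending also on $D$.
\end{rem}

\end{document}
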